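# Cache-Oblivious Halfplane Range Reporting in Linear Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halfplane range reporting asks for the $K$ points, out of $N$ stored points in the plane, that lie in a query halfplane. The best known cache-oblivious structure with the optimal query cost of $O(\log_B N+K/B)$ block transfers uses $O(N\log N)$ space. We achieve this cost in linear space, and in fact with $(1+\varepsilon)N$ copies of points and $O(\varepsilon N)$ further words, for any constant $\varepsilon>0$.

## 1 Introduction

We give a cache-oblivious structure for halfplane range reporting that is optimal in both space and query cost. We begin with the problem, the model and what was known.

**Halfplane range reporting.** A set of $N$ points in the plane is to be stored so that the points in a query halfplane can be listed quickly. We write $K$ for the number of points listed. A closely related query, the *top-$k$ query*, asks for the $k$ points that minimize a given linear function. In internal memory, Chazelle, Guibas and Lee [12] solved halfplane range reporting with $O(N)$ space and $O(\log N+K)$ query time.

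**The cache-oblivious model.** In external memory, data moves between a disk and a cache in blocks of $B$ cells, and only these transfers are counted. A *cache-oblivious* structure [15] is built and queried without knowledge of $B$ or of the cache size. Its bounds therefore hold at every level of a memory hierarchy at once. For reporting problems the target is $O(\log_B N+K/B)$ transfers, the cost of a one-dimensional range query in a B-tree.

**Previous results for memory models.** When $B$ is known, Agarwal, Arge, Erickson, Franciosa and Vitter [4] meet this target for halfplanes in linear space. Afshani, Hamilton and Zeh [1] meet it cache-obliviously in $O(N\log N)$ space, even for halfspaces in three dimensions. To our knowledge, no smaller bound was known for halfplanes.

For several neighboring problems, ignorance of $B$ provably costs space. Three-sided, 3-d dominance and 3-d halfspace queries all need superlinear space [2]. Afshani and Zeh [3] raised this lower bound to $N\log^{\Omega(1)}N$, and gave $O(N\sqrt{\log N}\log\log N)$-space structures for the first two problems. In contrast, Arge and Zeh [5] showed that linear space suffices for two-sided orthogonal queries. None of these results decides whether linear space suffices for halfplanes.

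**Halfplanes in the cache-oblivious model.** Two simple layouts show the difficulty. The first stores the convex layers one after another. This takes linear space, but a halfplane may contain one point from each of $K$ long layers and so cost $K$ transfers. The second stores, for each $k=1,2,4,\dots$, the lists of a shallow cutting [17]. These are $O(N/k)$ lists of $O(k)$ points, such that every answer of size at most $k$ lies in one list. Answers are now contiguous, but each of the $\log N$ scales costs linear space. To do better, the same copy of a point must serve many scales.

**Our results.** The main result is a statement about sequences (Theorem 9).

> For any $N$ points in the plane and any $0<\varepsilon\le1$, there is an array of at most $(1+\varepsilon)N$ copies of the points with the following property. For every direction there is a position in the array such that, for all $k$ simultaneously, the $k$ most extreme points in that direction occur within distance $O(k/\varepsilon)$ of that position.

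A query thus searches for its direction and then scans outward. For constant $\varepsilon$ this gives linear space and the optimal worst-case query cost. The structure is deterministic and needs no tall-cache assumption. It also answers top-$k$ queries optimally. For points in general position it can be built in $O(N\log N)$ time (Theorem 10).

The construction applies to any one-parameter family of orders in which two elements swap at most once (Theorem 8). As a consequence we obtain linear space and optimal cache-oblivious queries for the translates of any fixed convex body, including fixed-radius near-neighbor queries (Theorem 11). Finally, the factor $1/\varepsilon$ above is best possible, and $\Omega(N)$ duplicates are necessary for optimal queries when points are indivisible (Theorem 12).

**Overview of methods.** We give each point a *home*, a direction in which its rank is smallest, and sort the points by home. Two things keep this order from being the desired array.

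First, an answer can contain points whose homes are far away. These must be copied. We show that such points precede most of the points whose homes they pass, and so force those points to be deep. A point whose smallest rank is $d$ then pays only $O(\varepsilon d/k)$ for the copies at scale $k\ge d$. The sum over all scales is geometric.

Second, deep points lie between shallow ones and obstruct short scans. We gather the deep points in batches. Each large batch is flanked by a snapshot of the first few points in its direction, so that a short scan never has to cross it.

Paying for a snapshot with a proportional number of new elements is an old device. It appears in Chazelle's filtering search [10], and a related duplication argument appears in [5]. Davoodi, Fineman, Iacono and Özkan [13] use it at all scales at once for cache-oblivious persistence, charging each update once per scale. Here the scales share their boundaries wherever possible, so each point pays for a new boundary only once.

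## 2 Preliminaries

**Memory and cost.** A cell holds a point, a real number or an $O(\log N)$-bit integer. We assume that $B\ge2$ and that the cache holds a sufficiently large constant number of blocks. We read $\log_BN$ as $\max\{1,\log N/\log B\}$.

We use two standard tools. Predecessor search among $n$ static keys takes $O(n)$ space and $O(\log_Bn)$ transfers with the van Emde Boas layout [18]. Selection among $n$ keys by the algorithm of [7] takes $O(n)$ time and $O(1+n/B)$ transfers [14].

**Single-crossing orders.** Let $L$ be a set of $N$ elements with a linear order $<_x$ for each $x\in\mathbb R$. The family is *single-crossing* if
$$
a<_xb\ \text{ and }\ a<_zb\quad\Longrightarrow\quad a<_yb\ \text{ for all }y\text{ between }x\text{ and }z .
$$
This property survives reversing all the orders or restricting them to a subset. Let $r_x(a)\in\{1,\dots,N\}$ be the rank of $a$ in $<_x$, and let $T_x(k)=\{a:r_x(a)\le k\}$.

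Suppose each element $a$ has a function $f_a:\mathbb R\to\mathbb R$, and every difference $f_a-f_b$ is monotone. Ordering by $f_a(x)$, with ties broken by a fixed numbering, gives a single-crossing family. So does the vertical order of a set of $x$-monotone pseudolines.

**Duality.** A point $a=(a^{(1)},a^{(2)})$ corresponds to the line $f_a(x)=a^{(1)}x+a^{(2)}$. The points in a non-vertical halfplane form a prefix or a suffix of $<_x$, where $x$ is determined by the slope of the boundary. The points in a vertical halfplane form a prefix or a suffix of $<_x$ for all sufficiently large $x$. No general position is needed for this. From now on we call the elements of any single-crossing family *lines*.

**Locality.** A *position* $p$ in an array $A$ is the boundary between cells $p$ and $p+1$, where $0\le p\le|A|$. The *window of radius $\rho$* at $p$ consists of those cells $p-\rho+1,\dots,p+\rho$ that exist. For a positive integer $C$, we call $p$ *$C$-local* for a linear order on $L$ if, for every $r\le N$, the window of radius $Cr$ at $p$ contains a copy of each of the first $r$ lines.

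## 3 Data Structure

Fix a single-crossing family on $N\ge1$ lines and a number $0<\varepsilon\le1$. Put
$$
\lambda=\lceil14/\varepsilon\rceil,\qquad w_i=\lambda4^i\quad(i\ge0).
$$
In particular $\lambda\ge8$. We construct an array $A$ and a position $p(x)$ for each $x$.

### 3.1 Homes and classes

Give each line $a$ a *home* $h(a)\in\mathbb R$ and an integer *class* $c(a)\ge0$ such that
$$
r_{h(a)}(a)\ \le\ 4^{c(a)}\ \le\ \alpha\,r_x(a)\qquad\text{for all }x, \tag{1}
$$
where $\alpha$ is an absolute integer constant. One can take $\alpha=4$ by letting $h(a)$ minimize the rank of $a$ and rounding that rank up to a power of four. Allowing a larger $\alpha$ will speed up the preprocessing. Let $L_i$ be the set of lines of class at most $i$.

**Lemma 1.** *If $a\in L_i$ and $r_x(a)\le4^i$, then $r_y(a)\le2\cdot4^i$ for every $y$ between $x$ and $h(a)$.*

*Proof.* By single crossing, a line that precedes $a$ at $y$ also precedes it at $x$ or at $h(a)$. Fewer than $4^i$ lines do each. ∎

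Number the lines $a_1,\dots,a_N$ by nondecreasing home. The words *left*, *right* and *between* refer to this sequence. For $0\le g\le N$, *gap* $g$ is the boundary with $g$ lines to its left. Put $\xi_0=-\infty$, $\xi_N=+\infty$, and $\xi_g=h(a_g)$ for $0<g<N$. Lines left of $g$ have homes at most $\xi_g$, and lines right of $g$ have homes at least $\xi_g$.

### 3.2 Cuts

For $i=0,1,2,\dots$ in turn, we choose some gaps to be *$i$-cuts*. There are no $(-1)$-cuts. Start with $u=0$, and repeat the following while more than $2w_i$ lines of $L_i$ lie right of $u$.

- Call a gap $g>u$ *eligible* if the number of lines of $L_i$ between $u$ and $g$ is at least $w_i$ and at most $2w_i$.
- If some eligible gap is an $(i-1)$-cut, let $g$ be such a gap. Otherwise let $g$ be the last eligible gap, and say that $g$ is *fresh at $i$*.
- Make $g$ an $i$-cut. Its *group* $G(i,g)$ is the set of lines of $L_i$ between $u$ and $g$. Set $u=g$.

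Gaps $0$ and $N$ are never cuts, and there are no $i$-cuts once $2w_i\ge N$.

**Lemma 2.** *For every $i\ge0$:*

*(a) A run of consecutive lines that no $i$-cut separates contains at most $2w_i$ lines of $L_i$.*

*(b) The groups of the $i$-cuts are disjoint, and each has between $w_i$ and $2w_i$ lines.*

*(c) If $g$ is fresh at $i$, then $G(i,g)$ contains at least $w_i/2$ lines of class exactly $i$.*

*Proof.* Parts (a) and (b) follow from the construction, and (c) is immediate for $i=0$. Let $g$ be fresh at $i\ge1$. Its group has exactly $2w_i$ lines. Every gap that separates two of the last $w_i$ of them is eligible, and hence is not an $(i-1)$-cut. By (a), at most $2w_{i-1}=w_i/2$ of these $w_i$ lines belong to $L_{i-1}$. The others have class $i$. ∎

### 3.3 Stations

The *stations* are the gaps $0$ and $N$ together with all cuts. The *level* of a cut is the largest $i$ for which it is an $i$-cut. Stations $0$ and $N$ have level $\infty$. A station $g$ holds three kinds of data.

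- **Cargo.** Each line $a$ is delivered to the first station on its right whose level is at least $c(a)$. Let $D(j,g)$ be the set of lines of class $j$ delivered to $g$. No $j$-cut separates these lines, so $|D(j,g)|\le2w_j$.

- **Bridges.** If $g$ is a $j$-cut, let $y$ and $z$ be the smallest and largest home in $G(j,g)$, and put
$$F(j,g)=T_y(2\cdot4^j)\cap T_z(2\cdot4^j).$$
Otherwise put $F(j,g)=\emptyset$. The *load* of $g$ is $\ell(g)=\sum_j\bigl(|D(j,g)|+|F(j,g)|\bigr)$.

- **A snapshot.** If $0<g<N$, put
$$
t(g)=\left\lfloor\frac{\ell(g)}{\lambda}\right\rfloor+\sum_{j:\ g\text{ is fresh at }j}2\cdot4^j . \tag{2}
$$
The snapshot of $g$ is $T_{\xi_g}(t(g))$, ordered by $<_{\xi_g}$. Stations $0$ and $N$ have empty snapshots.

A bridge can contain $2\cdot4^j$ lines. Summing this bound over all cuts gives only $O(\varepsilon N\log N)$. The next lemma shows that a bridge is large only if its group consists mostly of deep lines.

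**Lemma 3.** *For every $j$-cut $g$,*
$$
|F(j,g)|\le\frac2{w_j}\sum_{b\in G(j,g)}4^{c(b)} .
$$

*Proof.* Let $y$ and $z$ be as in the definition. At least $w_j-4\cdot4^j\ge w_j/2$ lines $b$ of the group lie outside $T_y(2\cdot4^j)\cup T_z(2\cdot4^j)$. Every line of $F(j,g)$ precedes such a line $b$ at both $y$ and $z$. Since $y\le h(b)\le z$, it also precedes $b$ at $h(b)$. Thus
$$|F(j,g)|<r_{h(b)}(b)\le4^{c(b)}.$$
Sum this inequality over these lines $b$. ∎

### 3.4 How the stations are stored

Each station $g$ is written as a contiguous *segment*. The segment begins with *layers* $0,1,2,\dots$, only finitely many of which are nonempty. Layer $j$ lists

- the snapshot lines with rank in $(2\cdot4^{j-1},\,2\cdot4^j]$,
- the cargo $D(j,g)$, and
- the bridge $F(j,g)$.

After the layers comes a second copy of the snapshot, in decreasing order of rank. Thus a scan that enters the segment from either end meets the snapshot lines of small rank early.

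The array $A$ is the concatenation of the segments from left to right. Every line occurs in $A$, since every line is delivered somewhere.

For $x\in\mathbb R$, let $s^-(x)$ be the last station $g$ with $\xi_g\le x$, and let $s^+(x)$ be the next station. Then $p(x)$ is the position between their two segments. By Lemma 2(b), there are at most $2+\sum_iN/w_i=O(1+\varepsilon N)$ stations. So $p$ is a step function with $O(1+\varepsilon N)$ steps. We store these steps in a predecessor structure.

### 3.5 Executing queries

A query finds its position and scans outward. It must decide when to stop, and it must avoid reporting a line twice. Both tasks can be handled for any array with a local position.

**Lemma 4.** *Let $A$ be an array of at most $(1+\varepsilon)N$ cells that contains every line. With $O(1+\varepsilon N)$ further cells, the following query can be supported. We are given $C$, a position that is $C$-local for some order, and a membership test for a prefix of that order, where the test needs no transfers. If the prefix has $K$ lines, each of them is reported exactly once in $O(\log_BN+C(K+1)/B)$ transfers.*

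*Proof.* At most $2\varepsilon N$ cells hold a line that occurs more than once. For each such cell, record its index and the indices of the previous and next copies of its line. Keep the records in a table sorted by index, with a predecessor structure on top.

Locate the given position $p$ in this table. In round $\rho=1,2,\dots$, read cell $p+\rho$ and then cell $p-\rho+1$ of $A$, where they exist, and move outward through the table in step. The cells read so far always form an interval. A newly read line is therefore a repeat exactly when its record shows a neighboring copy inside that interval. Report the line if it passes the test and is not a repeat.

Let $K'$ be the number of lines reported so far. Stop when $A$ is exhausted, or after the first round with $\rho\ge C(K'+1)$. In the latter case the first $K'+1$ lines of the order have all been read. If $K'<K$, they would all have been reported, which is impossible. So $K'=K$.

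The procedure stops by round $C(K+1)$. Apart from the search and the writing of the output, it consists of four sequential scans of $O(C(K+1))$ cells. ∎

## 4 Analysis

### 4.1 Space usage

We bound the space of an arbitrary set of stations, since the same bound will also control the length of a scan.

**Lemma 5.** *Let $S$ be a set of stations. Let $X$ be a set of lines that contains all cargo delivered to $S$ and every group $G(j,g)$ with $g\in S$. Then the segments of $S$ have total length at most $(1+14/\lambda)|X|$. In particular, $|A|\le(1+\varepsilon)N$.*

*Proof.* Each line is delivered once, so the cargo occupies at most $|X|$ cells.

A line $b$ belongs to the group of at most one $j$-cut for each $j$, and only if $j\ge c(b)$. By Lemma 3, the bridges occupy at most
$$
\sum_{b\in X}\ \sum_{j\ge c(b)}\frac{2\cdot4^{c(b)}}{\lambda4^j}=\frac{8|X|}{3\lambda}\le\frac{3|X|}\lambda
$$
cells. The total load of $S$ is thus at most $(1+3/\lambda)|X|\le\frac{11}8|X|$.

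If $g\in S$ is fresh at $j$, charge the term $2\cdot4^j$ in (2) equally to the lines of class $j$ in $G(j,g)$. By Lemma 2(c), each of them pays at most $4/\lambda$. A line is charged only at its own class, and hence only once. So the snapshots of $S$ have total size at most
$$
\left(\frac{11}8+4\right)\frac{|X|}\lambda\le\frac{11|X|}{2\lambda}.
$$
Each snapshot is stored twice, which gives a total length of at most $(1+3/\lambda+11/\lambda)|X|$. For the last claim, take all stations and $X=L$. ∎

### 4.2 Analysis of locality

Call a station $g$ an *$i$-barrier* if $g\in\{0,N\}$, or if $g$ has level at least $i$ and $t(g)\ge2\cdot4^i$. A scan for the first $4^i$ lines will not need to cross an $i$-barrier. We first show that the other stations of high level are cheap to cross.

**Lemma 6.** *(a) Layers $0,\dots,i$ of any segment have at most $4w_i$ cells in total.*

*(b) A station of level at least $i$ that is not an $i$-barrier is an $i$-cut, and its segment has at most $3w_i$ cells.*

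*Proof.* For (a), the number of cells is at most
$$
2\cdot4^i+\sum_{j\le i}(2w_j+2\cdot4^j)\le\frac83w_i+\frac{14}3\,4^i\le4w_i .
$$

For (b), let $g$ be such a station. It is an $e$-cut for some $e\ge i$, and $t(g)<2\cdot4^i$. Suppose it is not an $i$-cut. Then for some $j$ with $i<j\le e$, it is a $j$-cut but not a $(j-1)$-cut. It is therefore fresh at $j$, and (2) gives $t(g)\ge2\cdot4^j$, a contradiction.

From $t(g)<2\cdot4^i$ and (2) we also get $\ell(g)<2w_i$. The segment thus has at most $\ell(g)+2t(g)\le3w_i$ cells. ∎

**Lemma 7.** *For every $x\in\mathbb R$ and $i\ge0$, the window of radius $32w_i$ at $p(x)$ contains a copy of every line of $L_i\cap T_x(4^i)$.*

*Proof.* Walk rightward through the stations, starting with $s^+(x)$. Stop at the first $i$-barrier or at the second $i$-cut, whichever comes first, and call this station $v$. Define $u$ in the same way by walking leftward, starting with $s^-(x)$. Then $\xi_u\le x<\xi_v$, and both $u$ and $v$ have level at least $i$. Strictly between them there are at most two $i$-cuts and no $i$-barriers.

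Let $W$ be the interval of $A$ that consists of

- the last $2\cdot4^i$ cells of the segment of $u$, or the whole segment if it is shorter,
- the segments of all stations strictly between $u$ and $v$, and
- layers $0,\dots,i$ of the segment of $v$.

The position $p(x)$ lies inside $W$ or at one of its ends. It suffices to show that $W$ contains the required lines and that $|W|\le32w_i$.

*Contents of $W$.* Let $a\in L_i\cap T_x(4^i)$. There are three cases.

1. The line $a$ lies between $u$ and $v$. Since $v$ has level at least $c(a)$, the line is delivered to a station $g$ with $u<g\le v$. It appears in layer $c(a)\le i$ of that station, and so in $W$.

2. The line $a$ lies right of $v$. Then $v\ne N$ and $x<\xi_v\le h(a)$. By Lemma 1, $a$ has rank at most $2\cdot4^i$ throughout $[x,\xi_v]$.

   If $v$ is an $i$-barrier, then $a$ is in its snapshot and appears in one of its layers $0,\dots,i$. Otherwise $v$ is the second $i$-cut of the rightward walk. Let $v'$ be the first. All homes in $G(i,v)$ lie in $[\xi_{v'},\xi_v]\subseteq[x,\xi_v]$. Hence $a\in F(i,v)$, which is stored in layer $i$ of $v$.

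3. The line $a$ lies left of $u$. Then $u\ne0$ and $h(a)\le\xi_u\le x$. By Lemma 1, $a$ has rank at most $2\cdot4^i$ throughout $[\xi_u,x]$.

   If $u$ is an $i$-barrier, then $a$ is among the last $2\cdot4^i$ cells of its segment. Otherwise $u$ is the second $i$-cut of the leftward walk. Let $u'$ be the first. All homes in $G(i,u')$ lie in $[\xi_u,\xi_{u'}]\subseteq[\xi_u,x]$. Hence $a\in F(i,u')$, and the whole segment of $u'$ is in $W$.

*Length of $W$.* The parts taken from $u$ and $v$ have at most $w_i$ and $4w_i$ cells, the latter by Lemma 6(a). By Lemma 6(b), at most two stations strictly between $u$ and $v$ have level at least $i$. Together they contribute at most $6w_i$ cells.

Let $S$ be the set of remaining stations strictly between $u$ and $v$. They all have level less than $i$. Let $X$ consist of the lines of $L_i$ between $u$ and $v$, together with all groups $G(j,g)$ with $g\in S$. A line delivered to $S$ has class less than $i$, so it cannot have been carried past $u$. Thus $X$ contains all cargo of $S$.

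By Lemma 2(a), at most $6w_i$ lines of $L_i$ lie between $u$ and $v$. Each group $G(j,g)$ with $g\in S$ has $j<i$ and consists of lines of $L_i$ left of $v$. It can contain lines left of $u$ only if $g$ is the first $j$-cut right of $u$. Therefore
$$
|X|\le6w_i+\sum_{j<i}2w_j\le7w_i .
$$
By Lemma 5, the segments of $S$ have at most $3|X|\le21w_i$ cells. Altogether $|W|\le(1+4+6+21)w_i=32w_i$. ∎

**Theorem 8.** *For every single-crossing family on $N$ lines and every $0<\varepsilon\le1$, there are an array of at most $(1+\varepsilon)N$ copies of the lines and a step function $p$ with $O(1+\varepsilon N)$ steps, such that $p(x)$ is $O(1/\varepsilon)$-local for $<_x$ for every $x$.*

*With $O(1+\varepsilon N)$ further cells, a prefix of $<_x$ with $K$ lines, specified by $x$ and a membership test, can be reported cache-obliviously in $O\bigl(\log_BN+(K+1)/(\varepsilon B)\bigr)$ transfers.*

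*Proof.* The length is bounded by Lemma 5, and the steps were counted in Section 3.4. Given $r$, let $i$ be least with $4^i\ge\alpha r$. By (1), $T_x(r)\subseteq L_i\cap T_x(4^i)$. Lemma 7 places these lines within radius $32w_i\le128\alpha\lambda r$ of $p(x)$. So $p(x)$ is $128\alpha\lambda$-local. A query finds $p(x)$ by predecessor search and applies Lemma 4. ∎

### 4.3 Analysis of halfplane queries

Applying Theorem 8 to the dual lines, once with the orders $<_x$ and once with their reverses, already gives linear space and optimal queries. To save the factor of two, we use the fact that few lines come near both the bottom and the top of the arrangement.

**Theorem 9.** *For any $N$ points in the plane and any $0<\varepsilon\le1$, there is an array of at most $(1+\varepsilon)N$ copies of the points in which every order $<_x$, and the reverse of every order $<_x$, has an $O(1/\varepsilon)$-local position. With $O(1+\varepsilon N)$ further cells, the $K$ points in any halfplane can be reported cache-obliviously in*
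$$
O\!\left(\log_BN+\frac{K+1}{\varepsilon B}\right)
$$
*transfers in the worst case. Top-$k$ queries have the same cost with $K=k$. In particular, $O(N)$ space suffices for query cost $O(\log_BN+K/B)$.*

*Proof.* Let $L$ be the set of dual lines. Let $c^-$ and $c^+$ be classes satisfying (1) for the orders $<_x$ and for their reverses, respectively. Put $\mu=\varepsilon N/12$ and
$$
L^-=\{a:4^{c^-(a)}\le\mu\},\qquad L^+=\{a:4^{c^+(a)}\le\mu\}\cup(L\setminus L^-).
$$
Then $L^-\cup L^+=L$.

Let $a\in L^-\cap L^+$. At most $\mu-1$ lines precede $a$ at some $x$, and at most $\mu-1$ lines follow it at some $z$. So at least $N+1-2\mu>0$ lines $b$ satisfy both $a<_xb$ and $b<_za$. In particular $x\ne z$. If $x<z$, all these lines have strictly smaller slope than $a$. If $x>z$, they all have strictly larger slope. Thus $a$ is among the last $2\mu$ or the first $2\mu$ lines in order of slope. It follows that $|L^-\cap L^+|\le4\mu=\varepsilon N/3$.

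Apply Theorem 8 with parameter $\varepsilon/3$ to $L^-$ with the orders $<_x$, and to $L^+$ with the reversed orders. An empty set gets an empty array. Concatenate the two arrays. The result contains every line, and its length is at most $(1+\varepsilon/3)^2N\le(1+\varepsilon)N$.

For the order $<_x$, use the position assigned to $x$ in the first array. If $r\le\mu/\alpha$, then (1) gives $T_x(r)\subseteq L^-$. These are also the first $r$ lines of the restricted order, so they lie within radius $O(r/\varepsilon)$. If $r>\mu/\alpha$, the entire array has length at most $2N<24\alpha r/\varepsilon$. The position is therefore $O(1/\varepsilon)$-local. The reversed orders are handled in the same way by the second array.

A halfplane query finds its position by predecessor search in the appropriate step function. If the halfplane is vertical, it takes the last step. It then applies Lemma 4.

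A top-$k$ query reads a window of radius $O(k/\varepsilon)$ and discards repeats as in Lemma 4. It then selects the best $k$ points in scratch space. ∎

### 4.4 Analysis of preprocessing

We use the following result of Chan and Tsakalidis [9]. There is a constant $\beta$ such that, for $N$ lines in general position, shallow cuttings for all powers of two $k<2N$ can be computed deterministically in $O(N\log N)$ total time. The cutting for $k$ is a left-to-right sequence of $O(N/k)$ downward-unbounded trapezoids, possibly just the whole plane. Together they cover every point that has fewer than $k$ lines strictly below it. Each trapezoid comes with the list of the at most $\beta k$ lines that meet it.

**Theorem 10.** *For fixed $\varepsilon$ and points in general position, the structure of Theorem 9 can be built deterministically in $O(N\log N)$ time on a real RAM.*

*Proof.* Compute the cuttings, whose lists have total size $O(N\log N)$. For each line $a$, find the least $k$ for which $a$ occurs in a list. Choose a point of $a$ in the corresponding trapezoid, and let $h(a)$ be its abscissa. Every line on or below this point meets the trapezoid, so $r_{h(a)}(a)\le\beta k$.

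Let $4^{c(a)}$ be $\beta k$ rounded up to a power of four. For any $x$, the line $a$ occurs in a list for the least power of two that is at least $r_x(a)$. Hence $k<2r_x(a)$, and (1) holds with $\alpha=\lceil8\beta\rceil$.

After sorting by home, the cuts and the cargo take $O(N)$ time for each of $O(\log N)$ values of $i$. Any set $T_y(k)$ can be found in $O(\log N+k)$ time, by binary search in a cutting and selection in one list. Each bridge is the intersection of two such sets, which we compute by marking. The bridges thus take total time
$$
O\Bigl(\sum_{i:\,w_i<N}\frac N{w_i}\,(\log N+4^i)\Bigr)=O(N\log N).
$$
There are $O(N)$ snapshots, of total size $O(N)$, so they can be found and sorted in $O(N\log N)$ time. The search structures and the table of Lemma 4 take no longer. The construction in Theorem 9 performs these steps a constant number of times. ∎

### 4.5 Analysis of queries by translates

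Chazelle and Edelsbrunner [11] gave an optimal internal-memory structure for reporting the points in a translate of a fixed convex body. We obtain its cache-oblivious counterpart. The reduction by a grid is a standard one for such problems (see also [6, 19]).

**Theorem 11.** *Let $D$ be a fixed compact convex set in the plane with nonempty interior and a constant-time membership test. Any $N$ points can be stored in $O(N)$ space so that the $K$ points in a translate $q+D$ can be reported cache-obliviously in $O(\log_BN+K/B)$ transfers.*

*Proof.* Let $U$ be the unit disk. By John's theorem [8], after an affine change of coordinates we have $U\subseteq D\subseteq2U$. Partition the plane into a grid of squares of diameter $1/4$, and fix $32$ equally spaced unit vectors.

For each of these vectors $e$, rotate the coordinates so that $e$ points upward. The upper boundary of $D$ is a finite concave function on $[-1,1]$. Its restriction to $[-\frac12,\frac12]$ therefore extends to a finite concave function $\varphi$ on $\mathbb R$. Give each point $a$ the function
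$$
f_a(x)=a^{(2)}-\varphi(a^{(1)}-x).
$$
By concavity, all differences $f_a-f_b$ are monotone. For each nonempty square and each $e$, store the points of the square in the structure of Theorem 8 with $\varepsilon=1$. Keep the nonempty squares in a predecessor structure, in lexicographic order. The total space is $O(N)$.

A query looks up the $O(1)$ squares that meet $q+2U$. For each of them, pick a point $z$ of the square with $\tau=|z-q|\le2$. One of the vectors $e$ satisfies
$$|z-q-\tau e|\le2\cdot\frac{\pi}{32}<\frac14.$$
Every point $a$ of the square then has $a-q-\tau e\in\frac12U\subseteq D$. In the coordinates of $e$, this means that $|a^{(1)}-q^{(1)}|\le\frac12$ and that $a-q$ lies on or vertically above a point of $D$. Consequently
$$
a\in q+D\iff f_a(q^{(1)})\le q^{(2)} .
$$
The answer in this square is thus a prefix of the order at $x=q^{(1)}$, and Theorem 8 reports it. Summing over the $O(1)$ squares gives the bound. ∎

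### 4.6 Necessity of duplicates

Part (b) below uses the usual indivisibility assumption, as in indexability theory [16]. Under this assumption, a query starts with an empty cache and must read a block containing a copy of each point it reports.

**Theorem 12.** *(a) Let $0<\varepsilon\le1/4$. For infinitely many $N$ there is a set of $N$ points with the following property. If an array of length at most $(1+\varepsilon)N$ has a $C$-local position for every order $<_x$, then $C=\Omega(1/\varepsilon)$.*

*(b) For every integer $\gamma\ge1$ there is $\delta>0$ with the following property. For infinitely many $N$, some set of $N$ points forces every structure that answers halfplane queries in at most $\gamma(\log_BN+K/B)$ transfers, for all $B$, to store at least $(1+\delta)N$ copies of points.*

*Proof.* Map an interval $[u,v]$ to the point $a=(-(u+v),\,uv)$. Its dual line satisfies $f_a(x)\le-x^2$ exactly when $x\in[u,v]$. Reporting the intervals that contain $x$ is therefore a halfplane query.

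Take $m$ complete $R$-ary trees of height $Q$, where $R\ge2$, and number all their leaves consecutively. Give each node a *bundle* of $s$ distinct intervals, each containing exactly the integers that number the leaves below the node. The query at a leaf reports the $(Q+1)s$ points in the bundles of its root path. Call a point *unique* if it is stored exactly once.

(a) Take $m=Q=1$ and $R+1=\lceil1/\varepsilon\rceil-1$, with $s$ arbitrary. Then $N=(R+1)s$ and $\varepsilon N<s$, so some point in the root bundle is unique. Each leaf query is contained in a window of at most $4Cs$ cells, and every such window includes the cell of this point. The union of these windows has at most $8Cs$ cells and contains all $N$ points. Hence $C\ge(R+1)/8$.

(b) Take $Q=3\gamma$ and $R=2Q(Q+1)+1$. Let $n_0$ be the number of nodes in one tree. For arbitrary $m$, put $s=mn_0$, so that $N=s^2$. With $B=(Q+1)s$, a leaf query has $K=B$ and $\log_BN\le2$. It may therefore read at most $Q$ blocks.

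Suppose that, in some tree, every bundle has at least $s/2$ unique points. Choose a unique point at the root, and descend as follows. The at most $Q$ blocks containing the points chosen so far hold at most $QB<Rs/2$ points. So some child of the current node has a unique point outside these blocks. Choose that point and move to that child. We reach a leaf whose query must read $Q+1$ different blocks, a contradiction.

Thus every tree has more than $s/2$ points that are stored at least twice. Every point is stored at least once, so the number of copies exceeds
$$N+\frac{ms}2=\left(1+\frac1{2n_0}\right)N. \qquad ∎$$
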